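\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\dist}{\operatorname{dist}}

\title[Partial data for the nonlinear Schr\"odinger equation]
{A Short Proof of Partial Data Uniqueness and Stability for the
Nonlinear Time-Dependent Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Lai, Lu and Zhou on recovering the
coefficient $\beta(t,x)$ in $(i\p_t+\Delta+q)u+\beta u^2=0$ from a partial
Dirichlet-to-Neumann map. Local uniqueness, stability and global uniqueness all
follow from one pointwise inequality, obtained from three explicit wave packets
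and the $L^2$ energy estimate. No Gaussian beams, higher order amplitudes or
unique continuation are needed. The argument also improves the logarithmic
stability estimate to a H\"older one, and removes the assumptions on the
coefficients near the boundary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the recovery of a quadratic nonlinearity in the Schr\"odinger
equation from observations on a piece of the boundary. Throughout, $\Omega$ is a
bounded convex domain in $\R^n$, $n\ge2$, with smooth boundary and outer unit
normal $\nu$, and $\Gamma\subset\p\Omega$ is nonempty and open. Given $T>0$, put
\[
Q:=(0,T)\times\Omega,\qquad \Sigma:=(0,T)\times\p\Omega,\qquad
\Sigma^\sharp:=(0,T)\times\Gamma .
\]
The equation under study is
\begin{equation}\label{NLS}
\left\{\begin{array}{rcll}
(i\p_t+\Delta+q)u+\beta u^2&=&0&\quad\text{in }Q,\\
u&=&f&\quad\text{on }\Sigma,\\
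u&=&0&\quad\text{on }\{0\}\times\Omega.
\end{array}\right.
\end{equation}
Fix an integer $m>\frac{n+1}2$ and a number $M_0>0$. The coefficients $q$ and
$\beta$ may be complex, and have norm at most $M_0$ in $C^m(\overline Q)$. The
Dirichlet data are taken from
\[
\mathcal D_\lambda:=\{f\in C_c^\infty(\Sigma):\ \|f\|_*\le\lambda\},
\qquad \|f\|_*:=\|f\|_{C^{m+2}(\Sigma)}.
\]
We fix any $\lambda>0$ small enough for Proposition~\ref{prop:nonlinear} to hold.
Then \eqref{NLS} defines the partial Dirichlet-to-Neumann (DN) map
\[
\Lambda_{q,\beta}:\mathcal D_\lambda\to L^2(\Sigma^\sharp),\qquad
f\mapsto\p_\nu u|_{\Sigma^\sharp},
\]
and the question is whether, and how stably, this map determines $\beta$.

\subsection{Main results}

Write $\gamma_{p,\omega}:=p+\R\omega$ and
$\gamma^+_{p,\omega}:=p+[0,\infty)\omega$, and set
\[
\widetilde\Omega_\Gamma:=\big\{p\in\Omega:\
(\gamma_{p,\omega_1}\cup\gamma_{p,\omega_2})\cap\p\Omega\subset\Gamma
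\text{ for some orthonormal pair }\omega_1,\omega_2\big\}.
\]
In the three theorems below, the only assumption on $q,\beta_1,\beta_2$ is that
their $C^m(\overline Q)$ norms are at most $M_0$.

\begin{theorem}[Local uniqueness]\label{thm:local}
If $\Lambda_{q,\beta_1}f=\Lambda_{q,\beta_2}f$ for every
$f\in\mathcal D_\lambda$ supported in $\Sigma^\sharp$, then $\beta_1=\beta_2$ in
$(0,T)\times\widetilde\Omega_\Gamma$.
\end{theorem}

\begin{theorem}[Stability estimate]\label{thm:stability}
There are $\theta=\theta(n,m)>0$ and $C=C(\Omega,\Gamma,T,m,M_0,\lambda)$ with
the following property. If $0<\delta\le1$ and
\[
\|\Lambda_{q,\beta_1}f-\Lambda_{q,\beta_2}f\|_{L^2(\Sigma^\sharp)}\le\delta
\qquad\text{for every }f\in\mathcal D_\lambda,
\]
then
\[
\|\beta_1-\beta_2\|_{L^\infty(Q)}\le C\delta^\theta .
\]
\end{theorem}

\begin{theorem}[Global uniqueness]\label{thm:global}
If $\Lambda_{q,\beta_1}f=\Lambda_{q,\beta_2}f$ for every
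$f\in\mathcal D_\lambda$, then $\beta_1=\beta_2$ in $Q$.
\end{theorem}

These statements contain Theorems 1.1--1.3 of Lai, Lu and Zhou \cite{LLZ}, where
$n\ge3$ and the coefficients are smooth (up to the boundary, as we read it). The
Dirichlet data in \cite{LLZ} range over a small ball
$\mathcal S_\lambda(\Sigma)$ of functions in
$H^{2\kappa+\frac32,2\kappa+\frac32}(\Sigma)$ with vanishing initial traces.
For $m=2\kappa$ this ball contains $\mathcal D_{c\lambda}$ for some $c>0$, so
the hypotheses on the DN maps made there imply ours. Their local result holds on
the subset of $\widetilde\Omega_\Gamma$ where a third line,
$\gamma_{p,\omega_1+\omega_2}$, also meets $\p\Omega$ only in $\Gamma$. Their
two global results require $q$ to vanish near $\p\Omega$, and $\beta_1-\beta_2$
to vanish near $\p\Omega$ (for stability) or near $\p\Omega\setminus\Gamma$ (for
uniqueness). Their stability estimate is
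\begin{equation}\label{log}
\|\beta_1-\beta_2\|_{L^2((0,T^*)\times\Omega)}
\le C\big(\delta^{1/12}+|\log\delta|^{-\sigma}\big),\qquad 0<T^*<T,
\end{equation}
for small $\delta$ and some $\sigma\in(0,1)$. Theorem~\ref{thm:stability} gives
\eqref{log} for every $\sigma>0$, because $\delta^\theta|\log\delta|^\sigma$ is
bounded on $(0,1)$.

\medskip

For the linear equation, time-dependent potentials were recovered from the full
DN map by Eskin \cite{Eskin}, and with H\"older stability by Kian and Soccorsi
\cite{KS}. Bellassoued and Ben Fraj \cite{BB} treated observations on an
arbitrary open part of the boundary by means of a quantitative unique
continuation estimate.

For the nonlinear equation, Lassas, Oksanen, Sahoo, Salo and Tetlow \cite{LOSST}
determined $q$ and $\beta$ from a source-to-solution map. The work closest to
ours is \cite{LLZ}. It proves local uniqueness with Gaussian beams of high
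order. It proves stability by a separate argument, which combines high order
geometric optics, the Fourier transform and the estimate of \cite{BB}. Magnetic
potentials, other nonlinearities and systems have since been treated in
\cite{LUY,KLV,AZ1,AZ2}, and full data reconstruction formulas are given in
\cite{KNV}. Those papers cover equations and domains not considered here, but
their partial data results assume the coefficients to be known near the
boundary. We are not aware of an earlier proof of Theorem~\ref{thm:stability}
or~\ref{thm:global} without such an assumption.

Several ingredients of our proof are borrowed. Higher order linearization, and
the idea of observing the wave produced by a collision, come from Kurylev,
Lassas and Uhlmann \cite{KLU}; see \cite{FLO} for separated sources and
receivers. Choosing the size of the data in terms of $\delta$ follows
\cite{LLPT,LLZ}. The resonant frequencies $\xi_1$, $\xi_2$, $\xi_1+\xi_2$ with
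$\xi_1\perp\xi_2$ appear in \cite{LOSST}, including the case where two of them
are nearly parallel. Travelling amplitudes with $L^2$ remainders are used for
the linear problem in \cite{BC,BD}, and in high velocity scattering in
\cite{EW,MZ}.

The simplification comes from two observations about the usual integral
$\int_Q(\beta_1-\beta_2)U_1U_2\overline{U_0}$ of three linear solutions.
\begin{enumerate}
\item Remainders that are small only in $L^2$ do not control a triple product,
and the usual remedy is to expand each solution to high order. Instead, we make
$U_2$ much slower than $U_1$ and $U_0$. The supremum of $U_2$ is at most a power
of its own frequency, and the $L^2$ remainder of the fast wave $U_1$ beats that
power. The leading terms then suffice.
\item We give the adjoint solution $U_0$ nonzero boundary values only where its
packet leaves $\Omega$, and we aim the packet at $\Gamma$. Followed backwards in
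time, $U_0$ is reflected at the unobserved boundary. This occurs earlier than the
collision of the other two packets, so the reflected wave enters only through its
$L^2$ norm. This replaces unique continuation.
\end{enumerate}

Section~\ref{sec:forward} records the standard forward theory, with proofs.
Section~\ref{sec:local} establishes the pointwise inequality,
Proposition~\ref{prop:point}, and deduces Theorem~\ref{thm:local}.
Section~\ref{sec:stability} combines the same inequality with convexity to
obtain Theorems~\ref{thm:stability} and~\ref{thm:global}.

\section{Well-posedness of the Dirichlet problem}\label{sec:forward}

\subsection{Notations}

We write
\[
P:=i\p_t+\Delta+q,\qquad P^*:=i\p_t+\Delta+\overline q,\qquad
D:=\operatorname{diam}\Omega .
\]
A norm $\|\cdot\|$ without subscript is that of $L^2(\Omega)$, and $B(p,r)$ is an
open ball. Positive constants $C,c$ depend only on $\Omega,T,m,M_0,\lambda$, and
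in Section~\ref{sec:stability} also on $\Gamma$. Let
\[
\mathcal H_0^m:=\{w\in H^m(Q):\ \p_t^jw|_{t=0}=0\text{ for }0\le j<m\}.
\]
Since $m>\frac{n+1}2$, we have $m\ge2$, and $\mathcal H^m_0$ is an algebra which
embeds in $L^\infty(Q)$.

\subsection{Well-posedness}

\begin{lemma}[Energy estimate]\label{lem:energy}
Let $I\subset[0,T]$ be an interval and let $w\in H^2(Q)$ vanish on
$I\times\p\Omega$. Then
\[
\|w(t)\|\le C\Big(\|w(s)\|+\int_I\|Pw(\tau)\|\,d\tau\Big)
\qquad\text{for all }s,t\in I.
\]
The same holds with $P^*$ in place of $P$.
\end{lemma}

\begin{proof}
For almost every time in $I$ the integral $\int_\Omega\overline w\Delta w\,dx$ is
real, so
$\frac{d}{dt}\|w\|^2=2\operatorname{Im}\int_\Omega(Pw-qw)\overline w\,dx$.
Apply Gronwall's inequality, forwards or backwards from $s$.
\end{proof}

\begin{proposition}[The linear equation]\label{prop:linear}
{\rm(a)} There is a bounded operator
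$\mathcal G:\mathcal H_0^m\to\mathcal H_0^m$ with $P\mathcal GF=F$ and
$\mathcal GF|_\Sigma=0$.

{\rm(b)} For $f\in C_c^\infty(\Sigma)$ there is a unique $U_f\in\mathcal H^m_0$
with $PU_f=0$ and $U_f|_\Sigma=f$, and $\|U_f\|_{H^m(Q)}\le C\|f\|_*$.

{\rm(c)} For $f\in C_c^\infty(\Sigma)$ there is a unique $V_f\in H^m(Q)$ with
$P^*V_f=0$, $V_f|_\Sigma=f$ and $V_f|_{t=T}=0$.
\end{proposition}

\begin{proof}
(a) Let $Y$ be the space of $F\in H^m(0,T;L^2(\Omega))$ with $\p_t^jF(0)=0$ for
$j<m$, normed by $\sum_{j\le m}\|e^{-\mu t}\p_t^jF\|_{L^2(Q)}$. With $\Delta_D$
the Dirichlet Laplacian, put
\[
SF(t):=-i\int_0^te^{is\Delta_D}F(t-s)\,ds .
\]
On $Y$ we have $\p_t^jS=S\p_t^j$ for $j\le m$, so $S:Y\to Y$ has norm at most
$1/\mu$. Multiplication by $q$ is bounded on $Y$ uniformly in $\mu$. Hence, for a
large fixed $\mu$, the equation $w=S(F-qw)$ has a unique solution
$w=:\mathcal GF$ in $Y$, and $\|w\|_Y\le C\|F\|_Y$.

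For $j<m$ the source $\p_t^j(F-qw)$ lies in $H^1(0,T;L^2(\Omega))$, so Duhamel's
formula gives a strong solution: $\p_t^jw(t)\in H^2(\Omega)\cap H_0^1(\Omega)$
and
\[
\Delta\p_t^jw=\p_t^j(F-qw)-i\p_t^{j+1}w .
\]
We claim that $\|\p_t^jw\|_{L^2(0,T;H^k(\Omega))}\le C\|F\|_{H^m(Q)}$ whenever
$j+k\le m$. The case $k=0$ has been proved. For $k\ge1$, the cases with smaller
$k$ bound the right side above in $L^2(0,T;H^{\max(k-2,0)}(\Omega))$, and
elliptic regularity for the Dirichlet problem gives the claim.

(b) Extend $f$ to be constant along normals near $\p\Omega$ and multiply by a
fixed cutoff. The result $\tilde f$ vanishes near $t=0$ and satisfies
$\|\tilde f\|_{C^{m+2}(\overline Q)}\le C\|f\|_*$. Take
$U_f:=\tilde f-\mathcal GP\tilde f$. Uniqueness follows from
Lemma~\ref{lem:energy}.

(c) This follows from (b) by complex conjugation and the change $t\mapsto T-t$.
\end{proof}

\begin{proposition}[The nonlinear equation]\label{prop:nonlinear}
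If $\lambda$ is small, depending on $\Omega,T,m,M_0$, then for each
$f\in\mathcal D_\lambda$ problem \eqref{NLS} has a unique solution $u\in H^m(Q)$,
and
\begin{equation}\label{cubic}
\|u^2-U_f^2\|_{L^2(Q)}\le C\|f\|_*^3 .
\end{equation}
\end{proposition}

\begin{proof}
As $\mathcal H_0^m$ is an algebra, for small $\lambda$ the map
$u\mapsto U_f-\mathcal G(\beta u^2)$ is a contraction of the closed ball of
radius $2\|U_f\|_{H^m(Q)}$ about $0$ in $\mathcal H^m_0$. Its fixed point solves
\eqref{NLS}, and satisfies $\|u\|_{H^m(Q)}\le C\|f\|_*$ and
$\|u-U_f\|_{H^m(Q)}\le C\|f\|_*^2$. These bounds give \eqref{cubic}. The
difference of two solutions $u,u'\in H^m(Q)$ solves a linear equation with zero
data and bounded potential $q+\beta(u+u')$, so it vanishes by the energy
estimate.
\end{proof}

\section{Proof of Theorem \ref{thm:local}}\label{sec:local}

From now on $\beta:=\beta_1-\beta_2$. To treat all three theorems together, we
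let $\Gamma_0\subset\p\Omega$ be open, let $0<\delta\le1$, and work under the
hypothesis
\begin{equation}\label{H}
\begin{gathered}
\|\Lambda_{q,\beta_1}f-\Lambda_{q,\beta_2}f\|_{L^2(\Sigma^\sharp)}\le\delta\\
\text{for every $f\in\mathcal D_\lambda$ supported in $(0,T)\times\Gamma_0$.}
\end{gathered}
\end{equation}
Later $\Gamma_0$ will be either $\Gamma$ or $\p\Omega$.

\subsection{Wave packets}

Fix $\phi\in C_c^\infty(B(0,1))$ with $0\le\phi\le1$ and $\phi=1$ on
$B(0,\frac12)$. Let $(t_0,p)\in Q$ and $h$ satisfy
\begin{equation}\label{h}
0<h\le h_0:=\frac1{1+2D},\qquad \dist\big((t_0,p),\p Q\big)\ge4h .
\end{equation}
In particular $B(p,4h)\subset\Omega$ and $h\le D$. For $\xi\in\R^n$ define
\[
v_\xi(t,x):=e^{i(x\cdot\xi-t|\xi|^2)}\,
\phi\Big(\frac{x-p-2(t-t_0)\xi}{h}\Big).
\]
This is a bump of width $h$ and velocity $2\xi$ which passes through $p$ at time
$t_0$.

\begin{lemma}\label{lem:packet}
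Let $|\xi|\ge h^{-2}$. Then $v_\xi(t,\cdot)=0$ on $\overline\Omega$ whenever
$|t-t_0|\ge D/|\xi|$, and in particular near $t=0$ and $t=T$. Moreover
\[
\int_0^T\big(\|Pv_\xi\|+\|P^*v_\xi\|\big)\,dt\le\frac{C}{h^2|\xi|},\qquad
\|v_\xi|_\Sigma\|_*\le C|\xi|^{2m+4}.
\]
\end{lemma}

\begin{proof}
If $x\in\overline\Omega$ and $|t-t_0|\ge D/|\xi|$, then
$|x-p-2(t-t_0)\xi|\ge D\ge h$. Also $D/|\xi|\le Dh^2\le h$, while
$4h\le t_0\le T-4h$. This proves the first assertion. Differentiation gives
\[
(i\p_t+\Delta)v_\xi=h^{-2}e^{i(x\cdot\xi-t|\xi|^2)}
(\Delta\phi)\Big(\frac{x-p-2(t-t_0)\xi}{h}\Big).
\]
So $Pv_\xi$ and $P^*v_\xi$ are bounded by $Ch^{-2}$, and vanish in $Q$ outside a
time interval of length $2D/|\xi|$. Finally, each derivative of $v_\xi$ costs at
most a factor $C|\xi|^2$.
\end{proof}

\subsection{An integral inequality}

\begin{lemma}\label{lem:integral}
Assume \eqref{H}. Let $f_1,f_2\in C_c^\infty((0,T)\times\Gamma_0)$ satisfy
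$\|f_j\|_*\le M$ for some $M>0$, and let $f_0\in C_c^\infty(\Sigma^\sharp)$. Put
$U_1:=U_{f_1}$, $U_2:=U_{f_2}$ and $U_0:=V_{f_0}$. Then
\[
\Big|\int_Q\beta U_1U_2\overline{U_0}\,dxdt\Big|\le C\delta^{1/3}M^2N,
\qquad N:=\|f_0\|_{L^2(\Sigma)}+\|U_0\|_{L^2(Q)} .
\]
\end{lemma}

\begin{proof}
Take $f$ as in \eqref{H} and let $u_\ell$ solve \eqref{NLS} with coefficient
$\beta_\ell$. The difference $u_2-u_1$ vanishes on $\Sigma$ and at $t=0$, and
$P(u_2-u_1)=\beta_1u_1^2-\beta_2u_2^2$. Since $P^*U_0=0$ and $U_0|_{t=T}=0$,
Green's formula gives
\[
\int_Q(\beta_1u_1^2-\beta_2u_2^2)\overline{U_0}\,dxdt
=\int_{\Sigma^\sharp}(\Lambda_{q,\beta_2}f-\Lambda_{q,\beta_1}f)
\overline{f_0}\,dSdt .
\]
By \eqref{H} and \eqref{cubic},
\[
\Big|\int_Q\beta U_f^2\,\overline{U_0}\,dxdt\Big|\le C(\delta+\|f\|_*^3)N .
\]
Apply this to $f=\varepsilon(f_1\pm f_2)$ with
$\varepsilon:=\lambda\delta^{1/3}/(2M)$, so that
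$\|f\|_*\le\lambda\delta^{1/3}\le\lambda$. Because
$(U_1+U_2)^2-(U_1-U_2)^2=4U_1U_2$, we obtain
$4\varepsilon^2|\int_Q\beta U_1U_2\overline{U_0}\,dxdt|\le C\delta N$.
\end{proof}

\subsection{A pointwise estimate}

\begin{proposition}\label{prop:point}
Assume \eqref{H} and \eqref{h}. Suppose that $\omega_1,\omega_2$ are orthonormal
and that
\begin{enumerate}
\item[(i)] every point of $\p\Omega$ within distance $h$ of
$\gamma_{p,\omega_1}\cup\gamma_{p,\omega_2}$ lies in $\Gamma_0$;
\item[(ii)] every point of $\p\Omega$ within distance $2h$ of
$\gamma^+_{p,\omega_1}$ lies in $\Gamma$.
\end{enumerate}
Then
\[
|\beta(t_0,p)|\le C\big(h+\delta^{1/3}h^{-K}\big),\qquad K:=2(n+4)(2m+5)^2 .
\]
\end{proposition}

\begin{proof}
Choose
\[
\rho:=h^{-n-4},\quad R:=\rho^{2m+5},\qquad
\xi_1:=R\omega_1,\quad\xi_2:=\rho\omega_2,\quad\xi_0:=\xi_1+\xi_2,
\]
and write $v_j:=v_{\xi_j}$. Note that $R\le|\xi_0|=|\xi_1-\xi_2|\le\sqrt2R$. Let
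$J:=[t_0-h/R,\,t_0+h/R]$.

\smallskip
\emph{Step 1: the collision.} If $v_1v_2\ne0$ at $(t,x)$, the centres of the two
packets are less than $2h$ apart, that is, $|t-t_0||\xi_1-\xi_2|<h$. If $t\in J$
and $v_0(t,x)\neq0$, then $|x-p|<h+2\sqrt2h<4h$. Thus
\begin{equation}\label{supports}
v_1v_2=0\ \text{ for }t\notin J,\qquad
v_0=0\ \text{ for }t\in J,\ x\notin B(p,4h).
\end{equation}
Put $a:=v_1v_2\overline{v_0}$. Since $\xi_0=\xi_1+\xi_2$ and
$|\xi_0|^2=|\xi_1|^2+|\xi_2|^2$, the phases cancel and $a\ge0$. Also $a=1$ when
$|x-p|\le h/4$ and $|t-t_0|\le h/(16R)$, and $a=0$ outside $J\times B(p,4h)$ by
\eqref{supports}. Hence
\begin{equation}\label{main}
\int_Qa\,dxdt\ge\frac{ch^{n+1}}R,\qquad
|\beta-\beta(t_0,p)|\le Ch\ \text{ wherever }a\ne0 .
\end{equation}

\smallskip
\emph{Step 2: the boundary data.} Set
\[
f_1:=v_1|_\Sigma,\qquad f_2:=v_2|_\Sigma,\qquad
f_0:=\begin{cases}v_0|_\Sigma,&t>t_0,\\ 0,&t\le t_0.\end{cases}
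\]
By Lemma~\ref{lem:packet} and (i), $f_1$ and $f_2$ belong to
$C_c^\infty((0,T)\times\Gamma_0)$, with $\|f_j\|_*\le CR^{2m+4}$. The function
$f_0$ is smooth, because $v_0=0$ on $J\times\p\Omega$ by \eqref{supports}. On its
support we have $0\le t-t_0\le D/R$ and
\[
|x-p-2(t-t_0)R\omega_1|\le h+2D\rho/R\le h+2Dh^2\le2h .
\]
So $f_0\in C_c^\infty(\Sigma^\sharp)$ by (ii). Let $U_0,U_1,U_2$ be the solutions
in Lemma~\ref{lem:integral}.

\smallskip
\emph{Step 3: the exact solutions.} For $j=1,2$, the function $U_j-v_j$ vanishes
on $\Sigma$ and at $t=0$. The function $U_0-v_0$ vanishes on
$[t_0-h/R,T]\times\p\Omega$ and at $t=T$. Lemmas~\ref{lem:energy}
and~\ref{lem:packet} therefore give
\begin{equation}\label{errors}
\|U_j(t)-v_j(t)\|\le\frac{C}{h^2|\xi_j|}\qquad
\begin{cases}\text{for }0\le t\le T,&j=1,2,\\
\text{for }t_0-h/R\le t\le T,&j=0.\end{cases}
\end{equation}
In particular $\|U_0(t)\|\le C$ for $t\ge t_0$. Since $f_0=0$ for $t\le t_0$,
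Lemma~\ref{lem:energy} on $[0,t_0]$ extends this bound to all times. For the slow
wave we use Proposition~\ref{prop:linear}(b) and the Sobolev embedding. Thus
\begin{equation}\label{crude}
\sup_{0\le t\le T}\|U_0(t)\|\le C,\qquad
\|U_2\|_{L^\infty(Q)}\le C\rho^{2m+4}=\frac{CR}\rho .
\end{equation}
Finally, $f_1=0$ for $t\le t_0-D/R$ and $f_0=0$ for $t\ge t_0+D/R$. By
Lemma~\ref{lem:energy} once more,
\begin{equation}\label{causal}
U_1=0\ \text{ for }t\le t_0-D/R,\qquad U_0=0\ \text{ for }t\ge t_0+D/R .
\end{equation}

\smallskip
\emph{Step 4: conclusion.} Write
\[
U_1U_2\overline{U_0}-a=(U_1-v_1)U_2\overline{U_0}
+v_1(U_2-v_2)\overline{U_0}+v_1v_2\overline{(U_0-v_0)} .
\]
By \eqref{causal} and Lemma~\ref{lem:packet}, all three terms vanish for
$|t-t_0|\ge D/R$. The third also vanishes for $t\notin J$, so it only involves
times at which \eqref{errors} holds for $j=0$. By \eqref{errors}, \eqref{crude}
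and $|v_j|\le1$, their $L^1(\Omega)$ norms at any fixed time are at most
\[
\frac{C}{h^2R}\cdot\frac R\rho,\qquad\frac C{h^2\rho},\qquad\frac C{h^2R},
\]
respectively. Each of these is at most $Ch^{-2}\rho^{-1}=Ch^{n+2}$. Integrating
in time,
\begin{equation}\label{difference}
\|U_1U_2\overline{U_0}-a\|_{L^1(Q)}\le\frac{Ch^{n+2}}R .
\end{equation}
Lemma~\ref{lem:integral} applies with $M=CR^{2m+4}$ and $N\le C$. Combining it
with \eqref{main} and \eqref{difference}, we find
\[
|\beta(t_0,p)|\int_Qa\,dxdt\le Ch\int_Qa\,dxdt+\frac{Ch^{n+2}}R
+C\delta^{1/3}R^{4m+8}.
\]
Divide by $\int_Qa\,dxdt\ge ch^{n+1}/R$, and note that
$R^{4m+9}h^{-n-1}\le R^{4m+10}=h^{-K}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}

\begin{proof}
Hypothesis \eqref{H} holds with $\Gamma_0=\Gamma$ for every $\delta\in(0,1]$. Let
$t_0\in(0,T)$ and $p\in\widetilde\Omega_\Gamma$, with associated directions
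$\omega_1,\omega_2$. The compact set $\p\Omega\setminus\Gamma$ does not meet the
closed set $\gamma_{p,\omega_1}\cup\gamma_{p,\omega_2}$, so it lies at a positive
distance from it. Hence \eqref{h}, (i) and (ii) hold for all small $h$. In
Proposition~\ref{prop:point}, let $\delta\to0$ and then $h\to0$ to get
$\beta(t_0,p)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:stability} and Theorem \ref{thm:global}}
\label{sec:stability}

Now $\Gamma_0=\p\Omega$, so condition (i) is automatic. To arrange (ii), we aim
$\omega_1$ at a fixed point of $\Gamma$.

\subsection{Aiming at the observation set}

Fix $z\in\Gamma$ and $r>0$ with $\p\Omega\cap B(z,r)\subset\Gamma$, and put
$A:=4+4D/r$.

\begin{lemma}\label{lem:aim}
If $B(p,Ah)\subset\Omega$, then condition {\rm(ii)} of
Proposition~\ref{prop:point} holds for $\omega_1:=(z-p)/|z-p|$.
\end{lemma}

\begin{proof}
Let $x=p+s(z-p)+y\in\p\Omega$ with $s\ge0$ and $|y|\le2h$. Suppose that
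$|1-s|>2/A$. Then $p':=p+y/(1-s)$ lies in $B(p,Ah)\subset\Omega$, and
\[
x=sz+(1-s)p'\quad\text{if }s<1,\qquad
z=s^{-1}x+(1-s^{-1})p'\quad\text{if }s>1 .
\]
In either case a boundary point is a convex combination of a point of
$\overline\Omega$ and the interior point $p'$, with positive weight on $p'$. This
contradicts the convexity of $\Omega$. So $|1-s|\le2/A$. Since $Ah\le D$,
\[
|x-z|\le|1-s|D+2h\le4D/A<r,
\]
and therefore $x\in\Gamma$.
\end{proof}

\subsection{Proof of the stability estimate (Theorem \ref{thm:stability})}

\begin{proof}
Fix a ball $B(X_0,r_0)\subset Q$ in $\R^{1+n}$, and let
$0<h\le h_1:=\min\{h_0,r_0/A\}$. Given $X\in Q$, set
\[
(t_0,p):=X+\frac{Ah}{r_0}(X_0-X).
\]
As $Q$ is convex, it contains the ball of radius $Ah$ about $(t_0,p)$. Thus
\eqref{h} holds, and Proposition~\ref{prop:point} applies with $\omega_1$ from
Lemma~\ref{lem:aim} and any unit vector $\omega_2\perp\omega_1$. Since $\beta$ is
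Lipschitz and $|X-(t_0,p)|\le Ch$,
\[
|\beta(X)|\le|\beta(t_0,p)|+Ch\le C\big(h+\delta^{1/3}h^{-K}\big).
\]
Taking $h=h_1\delta^\theta$ with $\theta:=1/(3K+3)$ gives
$|\beta(X)|\le C\delta^\theta$, uniformly in $X\in Q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:global}}

\begin{proof}
The hypothesis of Theorem~\ref{thm:stability} holds for every $\delta\in(0,1]$.
Let $\delta\to0$.
\end{proof}

\end{document}
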